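\documentclass[pre,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\br}{{\bf r}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bet}{{\boldsymbol\eta}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cX}{{\cal X}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cR}{{\cal R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Fully localized three-dimensional rogue waves\\ in free space and in non-stationary parabolic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the focusing cubic nonlinear Schr\"odinger (NLS) equation in (3+1) dimensions has rogue waves localized in every spatial direction and in time. They are classical solutions, defined for all times, which converge to the plane-wave background as $|\br|+|t|\to\infty$. Every ratio of peak height to background greater than one occurs. No symmetry is required: any scattering solution of the zero-background equation with Schwartz data is, after rescaling, the limiting profile of a family of such waves. A similarity transformation carries them to the Gross-Pitaevskii equation with an isotropic time-dependent parabolic potential, variable nonlinearity and gain or loss. The rogue waves previously obtained for that model by reduction to one dimension are constant in modulus along planes.
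\end{abstract}

\maketitle

\section{Introduction}

The standard mathematical model of a rogue wave is the Peregrine solution of the focusing nonlinear Schr\"odinger (NLS) equation in (1+1) dimensions~\cite{Per}. Like its higher-order analogues~\cite{AAS}, it rises above a plane wave in a bounded region of space-time and tends to that plane wave in all directions. Optical media and Bose-Einstein condensates are three-dimensional (3D), so it is natural to ask whether the 3D equation has solutions with the same property. That equation is not integrable, its solutions can collapse, and its plane wave has a continuum of unstable modes.

Yan, Konotop and Akhmediev~\cite{YKA} reduced a 3D NLS equation with variable coefficients and a parabolic potential to the integrable equation, and thus lifted the rational solutions to three dimensions. The modulus of these solutions depends on $\br$ through one linear combination of the coordinates. They are localized along each coordinate axis, but their crests are infinite planes. Other exact dimensional reductions have been found since, see, e.g., Ref.~\cite{Kap}. Coppini and Santini~\cite{CS} described rogue waves of multidimensional NLS equations asymptotically in a quasi-one-dimensional regime. Klein and Stoilov~\cite{KS} found numerically that the Peregrine solution is strongly unstable in two dimensions.

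Waves localized in several space variables and in time are known for other models. These include the Benney-Roskes and Davey-Stewartson systems~\cite{Guo,Rao} and, on zero background, semilinear wave equations with variable coefficients~\cite{PR,Hen}. For multidimensional NLS and Gross-Pitaevskii equations, large peaks~\cite{BPSS} and prescribed vortex patterns~\cite{EP} can be produced on finite time intervals. The return to a nonzero background for infinite times has been proved for the defocusing 3D equation, whose background is stable~\cite{GNT,GHN}. To our knowledge, no solution of the focusing 3D equation that leaves the plane wave and returns to it in all space-time directions has been constructed.

Here we construct an infinite-dimensional family of such solutions. After a Fourier transform in time, the linearized equation splits into a Helmholtz equation and a Yukawa equation, and no growing exponentials appear. We then solve the nonlinear problem in the whole of space-time at once.

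Several ingredients are adapted from earlier work. The iteration resembles that for nonlinear Helmholtz equations~\cite{Gut}. The linear bounds are relatives of the resolvent estimates of Refs.~\cite{AH,BRV} and of the maximal estimates of Ref.~\cite{KPV}. Angular regularity was used to control quadratic terms in Ref.~\cite{GHN}, and our use of the continuity equation is akin to the normal forms of Refs.~\cite{GNT,GHN}. In one dimension, Bilman, Ling and Miller~\cite{BLM} showed that the rescaled peak of the high-order rogue waves tends to a particular zero-background solution.

Section II contains the model, its reduction and the main theorem. In Sec.~III we estimate the Green function of the background. The rogue waves are constructed in Sec.~IV, and examples are given in Sec.~V. Section VI sums up and lists what remains open.

\section{The 3D model and its similarity reduction}

We consider the model of Ref.~\cite{YKA},
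\begin{equation}\label{gp}
i\Psi_t=-\tfrac12\nabla^2\Psi+v(\br,t)\Psi+g(t)|\Psi|^2\Psi+i\gamma(t)\Psi,\qquad \br\in\R^3,
\end{equation}
with real $v$, $g$ and $\gamma$. The substitution used there is $\Psi=\rho(t)e^{i\varphi}\Phi(\eta,\tau(t))$, where the scalar $\eta(\br,t)$ obeys $\nabla^2\eta=0$ and $|\nabla\eta|^2=2\dot\tau$. These conditions give
$0=\nabla^2|\nabla\eta|^2=2\sum_{j,l}(\partial_j\partial_l\eta)^2$.
Hence $\eta$ is affine in $\br$, and no choice of $\Phi$ yields full localization.

We therefore keep three similarity variables and use the well-known lens transformation (see, e.g., Ref.~\cite{PTK}). Given smooth real functions $c(t)>0$, $\ba(t)$, $\varphi_0(t)$, $\gamma(t)$ and a constant $\rho_0>0$, put
\begin{subequations}\label{lens}
\begin{gather}
\Psi=\rho\,e^{i\varphi}\,\Phi(\bet,\tau),\qquad
\bet=c\,\br-\int_0^tc\,\ba\,dt',\qquad \tau=\frac12\int_0^tc^2dt',\\
\varphi=-\frac{\dot c}{2c}|\br|^2+\ba\cdot\br+\varphi_0,\qquad
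\rho=\rho_0\,c^{3/2}\exp\int_0^t\gamma\,dt'.
\end{gather}
\end{subequations}
Let the coefficients be
\begin{equation}\label{coef}
v=A|\br|^2+\bb\cdot\br-\dot\varphi_0-\tfrac12|\ba|^2,\quad
A=\frac{\ddot c}{2c}-\frac{\dot c^2}{c^2},\quad
\bb=\frac{\dot c}{c}\,\ba-\dot\ba,\quad g=-\frac{c^2}{2\rho^2}.
\end{equation}
They are the coefficients of Ref.~\cite{YKA} when the vector ${\bf c}(t)$ of that paper has a fixed direction. Differentiation gives
\[
\bet_t+(\nabla\varphi\cdot\nabla)\bet=0,\qquad 2\dot\rho+\rho\nabla^2\varphi=2\gamma\rho,\qquad 2v+|\nabla\varphi|^2+2\varphi_t=0 .
\]
Thus Eq.~(\ref{gp}) becomes
\begin{equation}\label{nls}
i\Phi_\tau+\Delta\Phi+|\Phi|^2\Phi=0,\qquad \bet\in\R^3 .
\end{equation}

By a \emph{fully localized rogue wave} we mean a classical solution of Eq.~(\ref{nls}) on $\R^4$ such that $\max|\Phi|>1$ and $e^{-i\tau}\Phi\to1$ as $|\bet|+|\tau|\to\infty$.

By a \emph{core} we mean a global solution $U(x,t)$ of $iU_t+\Delta U+|U|^2U=0$ with $U(\cdot,0)$ in the Schwartz class and $U\in L^5(\R^4)$. The last condition is the usual scattering criterion. Cores need not be small. Let $W$ be the ground state of $\Delta W-W+W^3=0$, and let $E[u]=\int(\frac12|\nabla u|^2-\frac14|u|^4)dx$. Duyckaerts, Holmer and Roudenko~\cite{DHR} proved that the solution with data $U_0\in H^1$ is global and belongs to $L^5(\R^4)$ whenever
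\begin{equation}\label{dhr}
\|U_0\|_2^2E[U_0]<\|W\|_2^2E[W],\qquad \|U_0\|_2\|\nabla U_0\|_2<\|W\|_2\|\nabla W\|_2 .
\end{equation}

\medskip\noindent{\bf Theorem.} \emph{Let $U\not\equiv0$ be a core, let $k\ge2$ be an integer, and put $\beta=1/40$. There are $\ep_0,C>0$ such that for each $0<\ep\le\ep_0$ Eq.~(\ref{nls}) has a fully localized rogue wave of class $C^k$,}
\begin{equation}\label{ans}
\Phi_\ep(\bet,\tau)=e^{i\tau}\Big[1+\frac1\ep\,w_\ep\Big(\frac{\bet}{\ep},\frac{\tau}{\ep^2}\Big)\Big],
\end{equation}
\emph{which satisfies}
\begin{equation}\label{main}
\sup_{\R^4}|w_\ep-U|\le C\ep^\beta,\qquad |w_\ep(x,t)|\le\frac{C}{1+|x|},\qquad \|w_\ep\|_{L^3(\R^4)}\le C .
\end{equation}
\medskip

From here to the end of Sec.~IV, $(x,t)$ denote the rescaled variables in Eq.~(\ref{ans}), and $r=|x|$. Substituting Eq.~(\ref{ans}) into Eq.~(\ref{nls}) gives
\begin{equation}\label{weq}
L_\ep w=-\ep Q(w)-|w|^2w,\qquad L_\ep w=iw_t+\Delta w+2\ep^2\,{\rm Re}\,w,\qquad Q(w)=w^2+2|w|^2 .
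\end{equation}
We solve this equation in three steps.
\begin{itemize}
\item We find right inverses $K^\pm_\ep$ of $-L_\ep$ on functions decaying in space-time, with bounds uniform in $\ep$.
\item We show that the quadratic term is a small perturbation in spite of its slow decay.
\item We invert the linearization about $U$ and apply the contraction principle.
\end{itemize}

\section{Green function of the background}

We write $\la y\ra=(1+|y|^2)^{1/2}$. The constants implied by $\lesssim$ never depend on $\ep\in[0,1]$.

\subsection{Splitting of the linearized equation}

Identify $w=w_1+iw_2$ with the real vector $(w_1,w_2)$, and take the Fourier transform in time, so that $\partial_t\to i\omega$. Then $L_\ep$ becomes $\Delta+M$, where
\[
M=\begin{pmatrix}2\ep^2&-i\omega\\ i\omega&0\end{pmatrix}.
\]
This matrix is Hermitian. Its eigenvalues $\kappa^2$ and $-\mu^2$, with $\kappa,\mu\ge0$, and its orthogonal eigenprojections are given by
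\begin{equation}\label{eig}
\kappa^2=\sqrt{\ep^4+\omega^2}+\ep^2,\qquad \mu^2=\sqrt{\ep^4+\omega^2}-\ep^2,\qquad
P_{1,2}=\frac12\Big(1\pm\frac{M-\ep^2}{\sqrt{\ep^4+\omega^2}}\Big).
\end{equation}
In particular,
\begin{equation}\label{size}
\kappa\simeq\ep+|\omega|^{1/2},\qquad \kappa\mu=|\omega|,\qquad |P_2(1,0)^T|\le\mu/\kappa .
\end{equation}

Let $\cR(z)$ be the convolution in $x$ with $e^{iz|x|}/(4\pi|x|)$, so that $(\Delta+z^2)\cR(z)=-1$. We define
\begin{equation}\label{K}
K_\ep^\pm=\cR(z_1^\pm)P_1+\cR(z_2)P_2,\qquad z_1^\pm=\mp\kappa\,{\rm sgn}\,\omega,\qquad z_2=i\mu .
\end{equation}
The symbols at $\omega$ and $-\omega$ are complex conjugates. Hence $K_\ep^\pm$ maps real vectors to real vectors, and $L_\ep K^\pm_\ep F=-F$. Below, $z$ stands for any of $z_1^\pm,z_2$.

\subsection{Norms}

Fix $s=2k+3$ and $\sigma=1/30$. Let $\Gamma^\alpha$ denote products of $|\alpha|$ of the fields $\partial_t$ and $x_j\partial_l-x_l\partial_j$. They commute with $L_\ep$ and $K_\ep^\pm$. For a function $f(r\theta,t)$, $\theta\in S^2$, put
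\[
\|f\|_r^2=\sum_{|\alpha|\le s}\int_{\R}\int_{S^2}|\Gamma^\alpha f(r\theta,t)|^2d\theta\,dt,\qquad |f|_r=\sup_{\theta,t}|f(r\theta,t)| .
\]
Thus $\|f\|_r$ is the norm of $H^s(S^2\times\R)$. The Sobolev and Moser inequalities give
\begin{equation}\label{moser}
|f|_r\lesssim\|f\|_r,\qquad \|f_1f_2\|_r\lesssim|f_1|_r\|f_2\|_r+\|f_1\|_r|f_2|_r .
\end{equation}
Since $H^s(S^2)$ is an algebra, the Cauchy-Schwarz inequality in $t$ also gives
\begin{equation}\label{L1}
\sup_\omega\|\widehat{f_1f_2}(r\,\cdot,\omega)\|_{H^s(S^2)}\lesssim\|f_1\|_r\|f_2\|_r .
\end{equation}

Let $R$ run over $1,2,4,\dots$. Set $I_1=(0,2)$, and $I_R=[R,2R)$ for $R\ge2$. We write $[h]_{p,R}$ for the norm of $h(r)$ in $L^p(I_R,dr/R)$ and define
\begin{align*}
N_R(f)&=R\,\big[\|f\|_r\big]_{3,R}+R^{13/12}\big[|f|_r\big]_{12,R}+R\,\big[|f|_r\big]_{\infty,R},\\
N(f)&=\sup_R\Big(N_R(f)+\big[r\|\nabla f\|_r\big]_{2,R}\Big).
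\end{align*}
The exponent $13/12$ says that, on average, the amplitude falls slightly faster than $1/r$. This gain comes from dispersion, and it is needed for the quadratic term.

Solutions are measured in the Banach spaces $\cE\subset\cX$, and sources in $\cZ\subset\cY$, with norms
\begin{align*}
\|f\|_\cX&=\sup_RR^{-\sigma}N_R(f), & \|f\|_\cE&=N(f)+\|L_\ep f\|_\cY,\\
\|F\|_\cY^2&=\int_0^\infty\la r\ra^{1+2\sigma}\|F\|_r^2\,r^2dr, & \|F\|_\cZ^2&=\int_0^\infty\la r\ra^{3+2\sigma}\|F\|_r^2\,r^2dr .
\end{align*}
Note that $\int r\|F\|_rdr\lesssim\|F\|_\cY$ and $\int r^2\|F\|_rdr\lesssim\|F\|_\cZ$.

We will repeatedly use Schur's test on the sphere. If a kernel satisfies $|G(x)|\le G_*(|x|)$, then
\begin{equation}\label{schur}
\|(G*f)(r\,\cdot)\|_{L^2(S^2)}\le(G_**f^\sharp)(r),\qquad f^\sharp(y)=\|f(|y|\,\cdot)\|_{L^2(S^2)} .
\end{equation}
Both convolutions are taken in $\R^3$. If $G$ is radial, or is the gradient of a radial function, commuting with rotations gives the same bound for $H^s(S^2)$, up to a constant.

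\subsection{Linear estimates}

\noindent{\bf Lemma 1.} \emph{For $f\in H^1(\R)$ and $d>0$ let $h_f(d)=\sup_t|\int e^{i\omega t+izd}\hat f(\omega)d\omega|$. Then $\|h_f\|_{L^p(0,\infty)}\lesssim\|f\|_{H^1}$ for $p=12$ and $p=\infty$.}

\emph{Proof.} The case $p=\infty$ follows from $\|\hat f\|_{L^1}\lesssim\|f\|_{H^1}$. For $z=i\mu$ we have $\mu\gtrsim\min(|\omega|,1)$. The Cauchy-Schwarz inequality then gives $h_f(d)\lesssim\la d\ra^{-1/2}\|f\|_{H^1}$, which suffices.

For $z=z_1^\pm$ we separate positive and negative frequencies, and so may replace $z$ by $\pm\kappa$. Split $f$ into pieces $f_\lambda$ with frequencies $|\omega|\le\lambda$ for $\lambda=\ep^2$, and $\lambda/2<|\omega|\le\lambda$ for $\lambda=2\ep^2,4\ep^2,\dots$. If $\ep=0$, use all dyadic shells.

Write $\kappa(\lambda y)=\lambda^{1/2}\phi(y)$. Then $\phi$ is the function $\kappa$ with $\ep$ replaced by $\ep'=\ep\lambda^{-1/2}\in[0,1]$. From $y^2=\phi^2(\phi^2-2\ep'^2)$ we find
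\[
\phi''=\frac{\phi\,(3\ep'^2-\phi^2)}{4(\phi^2-\ep'^2)^3}.
\]
Where $\phi''=0$ we have $\phi'\ne0$, and therefore $\phi'''\neq0$. Hence $|\phi''|+|\phi'''|\gtrsim1$ on the compact sets $\{1/4\le|y|\le2,\ 0\le\ep'\le1\}$ and $\{|y|\le2,\ \ep'=1\}$.

Take a smooth cutoff $\zeta(y)$ supported in the relevant set and equal to one on the frequencies of $f_\lambda$. Van der Corput's lemma gives
\[
\sup_t\Big|\int e^{i\omega t\pm i\kappa d}\zeta(\omega/\lambda)^2d\omega\Big|\lesssim\lambda\,\la\lambda^{1/2}d\ra^{-1/3},\qquad d\in\R .
\]
The $L^6$ norm of the right side is $O(\lambda^{11/12})$. By Young's inequality, convolution with this kernel maps $L^{12/11}_dL^1_t$ to $L^{12}_dL^\infty_t$ with the same bound. The $TT^*$ argument yields $\|h_{f_\lambda}\|_{L^{12}}\lesssim\lambda^{11/24}\|f_\lambda\|_{L^2}$. The sum over $\lambda$ is $\lesssim\|f\|_{H^1}$. \hfill$\square$

\medskip\noindent{\bf Lemma 2.} \emph{Let $B(\omega)$ be a matrix multiplier, and let $u=\cR(z)BF$.}

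(a) \emph{If $|B|\lesssim\min(1,|z|)$, then $N(u)\lesssim\|F\|_\cY$.}

(b) \emph{If $|B|\lesssim1$, then $N(u)\lesssim\|F\|_\cZ$.}

\emph{Proof. Step 1: elementary bounds.} The kernel of $\cR(z)$ is dominated by the Newton kernel. By Eq.~(\ref{schur}), Plancherel's theorem and Minkowski's inequality,
$\|u\|_r\lesssim\int r'^2\max(r,r')^{-1}\|F\|_{r'}dr'$. So for every bounded $B$,
\begin{equation}\label{newton}
\sup_r\|u\|_r\lesssim\|F\|_\cY,\qquad \sup_r r\|u\|_r\lesssim\|F\|_\cZ .
\end{equation}
This controls $N_1(u)$ in both cases. In case (b) it also controls the first term of every $N_R(u)$.

Expand in orthonormal spherical harmonics $\Theta_{\ell j}$, $|j|\le\ell$. The Funk-Hecke formula gives
\begin{equation}\label{FH}
r\,\hat u_{\ell j}(r)=\int_0^\infty G_\ell(r,r')\,r'B\hat F_{\ell j}(r')\,dr',\qquad
G_\ell=\frac12\int_{|r-r'|}^{r+r'}e^{izy}\,{\sf P}_\ell\Big(\frac{r^2+r'^2-y^2}{2rr'}\Big)dy ,
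\end{equation}
where ${\sf P}_\ell$ is the Legendre polynomial.

\emph{Step 2: a bound uniform in $\ell$.} Put $\nu=\ell+1/2$ and $m(y)=1+|1-y|^{-1/4}$. We claim that
\begin{equation}\label{Gl}
|z\,G_\ell(r,r')|\lesssim m(|z|r/\nu)\,m(|z|r'/\nu).
\end{equation}
For $z=i\mu$ this is clear from $|{\sf P}_\ell|\le1$. For $z=\pm\kappa$ and $r\le r'$ the addition theorem gives $|G_\ell|=\frac\pi2\sqrt{rr'}\,|J_\nu(\kappa r)H^{(1)}_\nu(\kappa r')|$. It is therefore enough to show that
\begin{equation}\label{bes}
|J_\nu(y)H_\nu^{(1)}(y')|\lesssim|y^2-\nu^2|^{-1/4}|y'^2-\nu^2|^{-1/4},\qquad 0<y\le y' .
\end{equation}
We use two inequalities from Secs.~13.74 and 8.5 of Ref.~\cite{Wat}, valid for $\nu\ge1/2$:
\[
J_\nu(y)^2+Y_\nu(y)^2\le\frac{2}{\pi\sqrt{y^2-\nu^2}}\quad(y>\nu),\qquad
J_\nu(y)^2\le\frac1{2\pi\sqrt{\nu^2-y^2}}\quad(0<y<\nu).
\]
They prove Eq.~(\ref{bes}), except for the product $J_\nu(y)Y_\nu(y')$ with $y\le y'<\nu$.

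On $(0,\nu)$ the functions $J_\nu$, $J_\nu'$, $-Y_\nu$ and $Y_\nu'$ are positive~\cite{Wat}. The Wronskian relation thus gives $J_\nu'|Y_\nu|\le2/(\pi y)$. The function
\[
\psi=yJ_\nu'/J_\nu=\nu-\sum_n\frac{2y^2}{j_{\nu,n}^2-y^2}
\]
is positive and decreasing there, and Bessel's equation reads $y\psi'=\nu^2-y^2-\psi^2$. Hence $\psi\ge(\nu^2-y^2)^{1/2}$, and $J_\nu|Y_\nu|\le(2/\pi)(\nu^2-y^2)^{-1/2}$. By monotonicity, $J_\nu(y)|Y_\nu(y')|$ is bounded by the values of $J_\nu|Y_\nu|$ at both $y$ and $y'$. Their geometric mean gives Eq.~(\ref{bes}).

Since $m^3$ is locally integrable, $[m(r/r_0)]_{3,R}\lesssim1$ uniformly in $r_0>0$ and $R$. Consequently $\int m(r/r_0)^2\la r\ra^{-1-2\sigma}dr\lesssim1$. For $\tilde u=|z|\cR(z)F$, Eq.~(\ref{Gl}) and the Cauchy-Schwarz inequality give
\[
r\,|\hat{\tilde u}_{\ell j}(r,\omega)|\lesssim m(|z|r/\nu)\Big(\int\la r'\ra^{1+2\sigma}|\hat F_{\ell j}(r',\omega)|^2r'^2dr'\Big)^{1/2}.
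\]
Now $\|f\|_r^2\simeq\sum_{\ell,j}\int(1+\ell+|\omega|)^{2s}|\hat f_{\ell j}|^2d\omega$. As $3\ge2$, Minkowski's inequality yields
\begin{equation}\label{high}
\sup_R\big[r\|\tilde u\|_r\big]_{3,R}\lesssim\|F\|_\cY .
\end{equation}
This controls the first term of $N_R(u)$ for $R\ge2$ in case (a).

\emph{Step 3: the gradient.} Multiply $(\Delta+z^2)\hat u=-B\hat F$ by the conjugate of $\hat u$ and by the square of a cutoff, and integrate. We obtain
\begin{equation}\label{cacc}
\|\nabla\hat u\|_{L^2(|x|<2R)}\lesssim(1+|z|)\|\hat u\|_{L^2(|x|<4R)}+\|B\hat F\|_{L^2(\R^3)} .
\end{equation}
The same holds for $\Gamma^\alpha u$, and the commutator of a rotation with $\partial_j$ is a constant-coefficient derivative. In case (a) we have $(1+|z|)|B|\lesssim|z|$, so Eq.~(\ref{high}) gives $[r\|\nabla u\|_r]_{2,R}\lesssim\|F\|_\cY$. In case (b) this argument covers $|\omega|>1$, where $|z|\gtrsim1$. For $|\omega|\le1$ we have $|z|\lesssim1$ and use Eq.~(\ref{newton}) instead.

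\emph{Step 4: the amplitude.} For fixed $r'$ define
\[
{\cal H}h(r)=h(|r-r'|)+h(r+r')+\frac1{\min(r,r')}\int_{|r-r'|}^{r+r'}h(y)\,dy .
\]
This operator is bounded on $L^{12}(0,\infty)$ and on $L^\infty(0,\infty)$, uniformly in $r'$. For its last term, use Young's inequality on $r\ge r'$ and Hardy's inequality on $r<r'$.

On $[-1,1]$ we have $|{\sf P}_\ell'|\le\ell(\ell+1)/2$, and in Eq.~(\ref{FH}) we have $y/(rr')\le2/\min(r,r')$. Regard $G_\ell$ as a multiplier acting on $f(t)$. Estimating Eq.~(\ref{FH}) with and without one integration by parts gives, respectively,
\[
\sup_t|zG_\ell f|\lesssim\la\ell\ra^2\,{\cal H}h_f(r),\qquad \sup_t|G_\ell f|\lesssim r'\,{\cal H}h_f(r).
\]
Furthermore $\sup|\Theta_{\ell j}|\lesssim\la\ell\ra^{1/2}$. Since $s\ge5$, we also have $\sum_{\ell,j}\la\ell\ra^{5/2}\|F_{\ell j}(r')\|_{H^1}\lesssim\|F\|_{r'}$.

In case (a), apply Lemma 1 to $f=z^{-1}BF_{\ell j}(r')$. For $p=12$ and $p=\infty$ this gives
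\[
\big\|\,r|u|_r\big\|_{L^p(dr)}\lesssim\int r'\|F\|_{r'}dr'\lesssim\|F\|_\cY .
\]
In case (b), take $f=BF_{\ell j}(r')$. The same norm is then $\lesssim\int r'^2\|F\|_{r'}dr'\lesssim\|F\|_\cZ$. These bounds control the last two terms of $N_R(u)$ for $R\ge2$. \hfill$\square$

\medskip\noindent{\bf Lemma 3.} \emph{One has $\|K_\ep^\pm F\|_\cE\lesssim\|F\|_\cZ$ and $\|(K_\ep^\pm-K_0^\pm)F\|_\cX\lesssim\ep^\beta\|F\|_\cZ$. If in addition $F\in L^1_tL^2_x$, then}
\begin{equation}\label{duh}
K_0^\pm F(t)=i\int_{\mp\infty}^te^{i(t-t')\Delta}F(t')\,dt' .
\end{equation}

\emph{Proof.} The first bound is Lemma 2(b). By Eq.~(\ref{eig}), $z_1^\pm$ and $z_2$ differ from their values at $\ep=0$ by $O(\ep)$. The projection $P_1$ differs from its value at $\ep=0$ by $O(\min(1,\ep^2/|\omega|))$, which is $O(\ep|\omega|^{-1/2})$. The kernel of $K^\pm_\ep$ is
\[
\frac{e^{iz_2|x|}+(e^{iz^\pm_1|x|}-e^{iz_2|x|})P_1}{4\pi|x|}.
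\]
At $\ep=0$ the difference of exponentials is $O(|\omega|^{1/2}|x|)$. Hence the kernel of $K^\pm_\ep-K^\pm_0$ is $O(\ep)$, uniformly in $x$ and $\omega$. By Eq.~(\ref{schur}), $\|(K^\pm_\ep-K^\pm_0)F\|_r\lesssim\ep\|F\|_\cZ$. Together with Lemma 2(b), this gives
\[
R^{-\sigma}N_R\big((K^\pm_\ep-K^\pm_0)F\big)\lesssim R^{-\sigma}\min(1,\ep R^{13/12})\|F\|_\cZ\le\ep^{12\sigma/13}\|F\|_\cZ ,
\]
and $12\sigma/13>\beta$.

In complex notation $K_0^\pm=\cR(\sqrt{-\omega\pm i0})$, with the root in the closed upper half-plane. Inserting the factor $e^{-\delta|t-t'|}$ in Eq.~(\ref{duh}) produces the operator $\cR(\sqrt{-\omega\pm i\delta})$. Letting $\delta\downarrow0$, with dominated convergence in both representations, proves Eq.~(\ref{duh}). \hfill$\square$

\section{Construction of the localized 3D rogue waves}

From now on $K_\ep=K_\ep^+$.

\subsection{The nonlinear terms}

Let $Q(w,w')=ww'+2{\rm Re}(w\bar w')$ be the symmetric real-bilinear form associated with $Q$.

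\medskip\noindent{\bf Lemma 4.} \emph{For $0<\ep\le1$,}
\begin{align}
\|f_1f_2f_3\|_\cZ&\lesssim\|f_1\|_\cX\|f_2\|_\cX\|f_3\|_\cX,\label{cub}\\
\|\ep K_\ep Q(w,w')\|_\cE&\lesssim\ep^{1/6}\|w\|_\cE\|w'\|_\cE .\label{quad}
\end{align}

\emph{Proof.} Equation (\ref{moser}) and H\"older's inequality with $\frac12=\frac13+\frac1{12}+\frac1{12}$ give
\[
R^{3+\sigma}\big[\|f_1f_2f_3\|_r\big]_{2,R}\lesssim R^{4\sigma-1/6}\prod_j\|f_j\|_\cX .
\]
Since $4\sigma<1/6$, summing the squares over $R$ proves Eq.~(\ref{cub}).

By polarization it suffices to prove Eq.~(\ref{quad}) for $w'=w$ and $\|w\|_\cE=1$. Write $Q=Q(w)$. As above, $[\|Q\|_r]_{2,R}\lesssim R^{-2-1/12}$, so $\|Q\|_\cY\lesssim1$. Thus $\|L_\ep(\ep K_\ep Q)\|_\cY\lesssim\ep$. To bound $N(\ep K_\ep Q)$ we divide $K_\ep$ into three parts.

(i) \emph{The $P_1$ part for $|\omega|>\ep$ and the $P_2$ part for $|\omega|>1$.} Here $|z|\gtrsim\ep^{1/2}$, so Lemma 2(a) gives a contribution $O(\ep^{1/2})$.

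(ii) \emph{The $P_1$ part for $|\omega|\le\ep$.} Let $\Pi$ be the projection on these frequencies. Equation (\ref{L1}) gives $\|\Pi Q\|_r\lesssim\ep^{1/2}\|w\|_r^2$, while Eq.~(\ref{moser}) gives $\|\Pi Q\|_r\lesssim|w|_r\|w\|_r$. Therefore
\[
\|\Pi Q\|_r\lesssim\ep^{1/6}\|w\|_r^{4/3}|w|_r^{2/3},\qquad \big[\|\Pi Q\|_r\big]_{2,R}\lesssim\ep^{1/6}R^{-2-1/18},
\]
where we used $\frac12=\frac49+\frac1{18}$. As $\sigma<1/18$, we get $\|\Pi Q\|_\cY\lesssim\ep^{1/6}$. Since $\kappa\ge\ep$, Lemma 2(a) applies with $B=\ep P_1$ and gives a contribution $O(\ep^{1/6})$.

(iii) \emph{The $P_2$ part for $|\omega|\le1$.} Call this part $u$. The Yukawa kernel becomes long-ranged as $\omega\to0$, and we need a cancellation. It comes from the identity
\begin{equation}\label{cont}
\ep^2\,{\rm Im}\,Q=2\ep^2w_1w_2=\tfrac12\partial_t|w|^2+\nabla\cdot{\rm Im}(\bar w\nabla w)-{\rm Im}(\bar wL_\ep w).
\end{equation}
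This follows from the definition of $L_\ep$. It holds in distributions for every $w\in\cE$, because $w_t$ and $\Delta w$ are locally square integrable.

Put $q_1(r)=\|w\|_r(\|w\|_r+\|\nabla w\|_r)$ and $q_2(r)=\|w\|_r\|L_\ep w\|_r$. H\"older's inequality gives
\[
[rq_1]_{6/5,R}\lesssim R^{-1},\qquad \int r^2q_2\,dr\lesssim\sum_RR^{-\sigma}\lesssim1 .
\]
For $|x|=r$, the mean of $|x-y|^{-21/10}$ over $|y|=r'$ is $\lesssim\max(r,r')^{-2}|r-r'|^{-1/10}$. The mean of $|x-y|^{-11/10}$ is $\lesssim r^{-11/10}$. Also, the norm of $|r-r'|^{-1/10}$ in $L^6(I_R,dr'/R)$ is $\lesssim\max(r,R)^{-1/10}$. Hence for $r\ge2$
\begin{equation}\label{riesz}
|x|^{-21/10}*q_1\lesssim\sum_RR\max(r,R)^{-21/10}\lesssim r^{-11/10},\qquad |x|^{-11/10}*q_2\lesssim r^{-11/10}.
\end{equation}
The kernel $G=e^{-\mu|x|}/(4\pi|x|)$ satisfies
\begin{equation}\label{yuk}
\mu G+|\nabla G|\lesssim\mu^{-1/10}|x|^{-21/10},\qquad G\lesssim\mu^{-1/10}|x|^{-11/10}.
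\end{equation}

We now estimate $\|\hat u(r\,\cdot,\omega)\|_{H^s(S^2)}$ in two ways, each time using Eqs.~(\ref{L1}), (\ref{schur}), (\ref{riesz}) and (\ref{yuk}). Applied directly to $\hat u=\ep\,G*P_2\hat Q$, these give the bound $\ep\mu^{-11/10}r^{-11/10}$.

Alternatively, treat the two components of $Q$ separately. By Eq.~(\ref{size}), ${\rm Re}\,Q$ is convolved with a kernel of size $\ep\mu G/\kappa\le\mu G$. For $\ep\,{\rm Im}\,Q$ we insert Eq.~(\ref{cont}) and move the divergence onto $G$. The three terms are then convolved with kernels of size
\[
\ep^{-1}|\omega|G\lesssim\ep^{-1}\mu G,\qquad \ep^{-1}|\nabla G|,\qquad \ep^{-1}G .
\]
The last of these sources is controlled by $q_2$, and all the others by $q_1$. The two estimates together give
\[
\|\hat u(r\,\cdot,\omega)\|_{H^s(S^2)}\lesssim\min\big(\ep\mu^{-11/10},\ \ep^{-1}\mu^{-1/10}\big)\,r^{-11/10},\qquad r\ge2 .
\]

We have $\mu\simeq|\omega|/\ep$ for $|\omega|\le\ep^2$, and $\mu\simeq|\omega|^{1/2}$ otherwise. So the integral of the squared minimum over $|\omega|\le1$ is at most a constant times
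\[
\ep^{-9/5}\int_0^{\ep^3}\omega^{-1/5}d\omega+\ep^{21/5}\int_{\ep^3}^{\ep^2}\omega^{-11/5}d\omega+\ep^2\int_{\ep^2}^1\omega^{-11/10}d\omega\lesssim\ep^{3/5}.
\]
Using Eq.~(\ref{newton}) for $r<2$, we obtain $\|u\|_r\lesssim\ep^{3/10}\la r\ra^{-11/10}$ for all $r$. Since $11/10>13/12$, this gives $N_R(u)\lesssim\ep^{3/10}$. Equation (\ref{cacc}) gives the same bound for the gradient term of $N(u)$. \hfill$\square$

\subsection{Linearization about the core}

We first recall the standard decay of a scattering solution with Schwartz data: for all $\alpha$ and $n$,
\begin{equation}\label{Udec}
|\Gamma^\alpha U(x,t)|\le C_{\alpha,n}\la t\ra^{-3/2}\big\la x/\la t\ra\big\ra^{-n}.
\end{equation}
For completeness, here is the argument. The local theory and the Strichartz estimates can be found in Ref.~\cite{Caz}.

The operators $\nabla$ and $x+2it\nabla=e^{i|x|^2/4t}(2it\nabla)e^{-i|x|^2/4t}$ commute with $i\partial_t+\Delta$. If ${\cal D}$ is either of them, the Gagliardo-Nirenberg inequality gives
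\[
\|{\cal D}^n(|U|^2U)\|_{L^{10/7}}\lesssim\|U\|_{L^5}^2\|{\cal D}^nU\|_{L^{10/3}} .
\]
Divide the time axis into finitely many intervals on which the $L^5$ norm of $U$ is small. The Strichartz estimate on each of them shows that ${\cal D}^nU\in L^\infty_tL^2_x$ for all $n$. Hence $e^{-it\Delta}U(t)$ is bounded in the Schwartz class. The explicit kernel of $e^{it\Delta}$ now gives the bound (\ref{Udec}) for $U$ and all its spatial and angular derivatives. Time derivatives are expressed through the equation.

Let $Vh=2|U|^2h+U^2\bar h$. By Eq.~(\ref{Udec}), $|\Gamma^\alpha U|\lesssim(1+r+|t|)^{-3/2}$. Thus $\|U\|_r\lesssim\la r\ra^{-1}$ and $|U|_r\lesssim\la r\ra^{-3/2}$, so $U\in\cX$. By Eq.~(\ref{cub}), $V$ is bounded from $\cX$ to $\cZ$.

\medskip\noindent{\bf Lemma 5.} \emph{For small $\ep$ the inverse $T_\ep=(1-K_\ep V)^{-1}$ exists and is bounded on $\cX$ and on $\cE$, uniformly in $\ep$.}

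\emph{Proof.} Let $S_f(t)=\sum_{|\alpha|\le s}\|\Gamma^\alpha f(t)\|_{L^2(\R^3)}$. The coefficients of $V$ and their $\Gamma$-derivatives are $O((1+r+|t|)^{-3})$. Also $\|\la x\ra^{-1}\Gamma^\alpha h\|_{L^2(\R^4)}\lesssim\|h\|_\cX$ for $|\alpha|\le s$. It follows that
\[
\int S_{Vh}\,dt\lesssim\|h\|_\cX,\qquad S_{Vf}(t)\lesssim\la t\ra^{-3}S_f(t),\qquad \|Vf\|_\cZ\lesssim\sup_tS_f(t).
\]
The first bound uses $\la t\ra^{-2}\in L^2$, and the last uses $\la t\ra^{-3/2+\sigma}\in L^2$.

By Eq.~(\ref{duh}), $S_{K_0F}(t)\le\int_{-\infty}^tS_F\,dt'$. Iterating this Volterra inequality gives $\sup_tS_{(K_0V)^nh}\le C^n\|h\|_\cX/(n-1)!$ for $n\ge1$. One more application of $K_0V$ yields
\[
\|(K_0V)^{n+1}h\|_\cX\le\frac{C^{n+1}}{(n-1)!}\,\|h\|_\cX .
\]
So the Neumann series for $T_0$ converges on $\cX$, however large $U$ is.

By Lemma 3, $K_\ep V-K_0V$ has norm $O(\ep^\beta)$ on $\cX$. This proves the claim on $\cX$. The claim on $\cE$ follows from $T_\ep=1+K_\ep VT_\ep$ and Lemma 3. \hfill$\square$

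\subsection{Proof of the Theorem}

Choose a smooth $\chi(t)$ equal to $0$ for $t\le0$ and to $1$ for $t\ge1$. Put
\[
F_+=-L_0(\chi U)=\chi|U|^2U-i\chi'U,\qquad F_-=-L_0((1-\chi)U)=|U|^2U-F_+ .
\]
By Eq.~(\ref{Udec}), $F_\pm\in\cZ\cap L^1_tL^2_x$. The function $\chi U$ vanishes in the far past, and $(1-\chi)U$ in the far future. Hence Eq.~(\ref{duh}) gives $U=K_0^+F_++K_0^-F_-$.

We place the core on the background by defining
\[
U_\ep=K_\ep^+F_++K_\ep^-F_-,\qquad \delta_\ep=U_\ep-U .
\]
Then $L_\ep U_\ep=-|U|^2U$. By Lemma 3, $\|U_\ep\|_\cE\lesssim1$ and $\|\delta_\ep\|_\cX\lesssim\ep^\beta$.

Let $D(f)=|U+f|^2(U+f)-|U|^2U-Vf$, which contains only terms quadratic and cubic in $f$. Consider the equation
\begin{equation}\label{fix}
h={\cal T}(h):=T_\ep K_\ep\big[V\delta_\ep+D(\delta_\ep+h)+\ep Q(U_\ep+h)\big].
\end{equation}
On the unit ball of $\cE$, Lemmas 3--5 give
\begin{align*}
\|{\cal T}(h)\|_\cE&\le C_1\big(\ep^\beta+\|h\|_\cE^2\big),\\
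\|{\cal T}(h)-{\cal T}(h')\|_\cE&\le C_1\big(\ep^\beta+\|h\|_\cE+\|h'\|_\cE\big)\|h-h'\|_\cE .
\end{align*}
For small $\ep$, the map ${\cal T}$ is therefore a contraction of the ball of radius $2C_1\ep^\beta$. Let $h$ be its fixed point, and set $w=U_\ep+h$. Applying $1-K_\ep V$ to Eq.~(\ref{fix}) gives
\begin{equation}\label{int}
w=U_\ep+K_\ep\big[|w|^2w-|U|^2U+\ep Q(w)\big].
\end{equation}
Hence $w$ solves Eq.~(\ref{weq}) in distributions.

We have $\|w-U\|_\cX\lesssim\ep^\beta$ and $\|w\|_\cE\lesssim1$. These give the first two bounds in Eq.~(\ref{main}). The third follows from H\"older's inequality:
\[
\int_{\R^4}|w|^3\le\int_0^\infty\|w\|_r^2|w|_r\,r^2dr\lesssim\sum_RR^{3-2-13/12}<\infty .
\]

It remains to check smoothness and decay. By Eqs.~(\ref{int}) and (\ref{newton}), $\sup_r\|w\|_r<\infty$. By the Sobolev embedding on $S^2$, the map $x\mapsto w(x,\cdot)$ is then bounded from $\R^3$ to $H^{s-2}(\R)$.

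Equation (\ref{weq}) expresses $\Delta w$ as $-iw_t$ plus a polynomial in $w,\bar w$ without constant term. Since $H^n(\R)$ is an algebra for $n\ge1$, interior estimates for Poisson's equation give, by induction on $n=1,\dots,k$,
\[
w\in C^{2n-1,1/2}\big(\R^3;H^{s-2-n}(\R)\big),
\]
with bounds uniform in $x$. Taking $n=k$, we see that $w\in C^k(\R^4)$ with bounded derivatives.

In particular, $w$ is a uniformly continuous function in $L^3(\R^4)$. It therefore tends to zero as $|x|+|t|\to\infty$. Finally,
\begin{equation}\label{height}
\max|\Phi_\ep|=\ep^{-1}\big(\max|U|+O(\ep^\beta)\big),
\end{equation}
which exceeds one for small $\ep$. \hfill$\square$

\section{Two types of rogue waves and their trapped counterparts}

\emph{Spherical waves of any height.} Let $U_0$ be a small radial Gaussian, and let $U^\vartheta$ be the solution with data $\vartheta U_0$, $0\le\vartheta\le1$. By the small-data theory~\cite{Caz}, these are cores with uniformly bounded $L^5$ norms. They depend continuously on $\vartheta$, locally uniformly together with all derivatives. The constants in Sec.~IV, and hence $\ep_0$, can be chosen independently of $\vartheta$.

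By Eq.~(\ref{Udec}) and dominated convergence, $F_\pm$ are continuous in $\vartheta$ with values in $\cZ$. So the contraction (\ref{fix}) and its fixed point depend continuously on $\vartheta$. It follows that $\max|\Phi_\ep|$ is continuous in $\vartheta$. It equals $1$ at $\vartheta=0$. At $\vartheta=1$ it is given by Eq.~(\ref{height}), and is as large as we wish for small $\ep$. The construction also commutes with rotations. We conclude that \emph{for every $H>1$ there is a spherically symmetric, fully localized rogue wave with $\max|\Phi|=H$.}

\emph{Waves of any shape.} Let $f\not\equiv0$ be any Schwartz function, for instance a Gaussian with three different widths. For small $\vartheta>0$ the data $\vartheta f$ satisfy Eq.~(\ref{dhr}). The Theorem then gives rogue waves with
\[
(\ep/\vartheta)\big[\Phi_\ep(\ep x,0)-1\big]\to f(x)\quad\hbox{uniformly as }\ep\to0 .
\]
Their height is of order $\ep^{-1}$, their width is of order $\ep$ in each direction, and their lifetime is of order $\ep^2$.

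The peak can also be strongly nonlinear. For $U_0=\vartheta W$, the Pohozaev identity $\|W\|_4^4=\frac43\|\nabla W\|_2^2$ gives
\[
\|U_0\|_2^2E[U_0]=(3\vartheta^4-2\vartheta^6)\,\|W\|_2^2E[W].
\]
Thus Eq.~(\ref{dhr}) holds for every $0<\vartheta<1$, and the profile of the peak may be arbitrarily close to the 3D soliton.

\emph{Waves in a parabolic potential.} We return to the physical variables $(\br,t)$. Suppose that $\int c^2dt$ diverges at both ends of the time axis. Let $\Psi_b=\rho\,e^{i(\varphi+\tau)}$ be the background solution of Eq.~(\ref{gp}) with the coefficients (\ref{coef}). Then $|\br|+|t|\to\infty$ implies $|\bet|+|\tau|\to\infty$. So Eq.~(\ref{lens}) turns each rogue wave $\Phi$ above into a classical solution of Eq.~(\ref{gp}) with
\begin{equation}
\frac{\Psi(\br,t)}{\Psi_b(\br,t)}\to1\quad\hbox{as }|\br|+|t|\to\infty,\qquad \max\frac{|\Psi|}{|\Psi_b|}=\max|\Phi| .
\end{equation}

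For example, take $c={\rm dn}(t,k_0)$ with $0\le k_0<1$, which is the type of modulation used in Ref.~\cite{YKA}. With $\rho_0=1$, $\ba=0$ and $\gamma=\varphi_0=0$, the coefficients are
\[
v=\Big[\frac{1-k_0^2}{{\rm dn}^2(t,k_0)}-1+\frac{k_0^2}{2}\Big]|\br|^2,\qquad g=-\frac1{2\,{\rm dn}(t,k_0)} .
\]
This periodically driven condensate supports fully localized rogue waves of every relative height. The case $k_0=0$ is free space.

\section{Conclusions}

We have proved that the focusing cubic NLS equation in (3+1) dimensions has rogue waves that approach the plane wave in all directions of space-time. They exist with every height greater than the background, and every scattering solution with Schwartz data occurs as a limiting profile. The same holds for the model of Ref.~\cite{YKA} with the isotropic coefficients (\ref{coef}), provided that $\int c^2dt$ diverges at both ends.

The solutions are limits of a convergent iteration and are not given in closed form. Their tails may decay slowly, and we make no claim that the excess mass or energy is finite. Nor do we claim stability, since the background itself is unstable. The proof does not cover potentials with three independently modulated frequencies, for which the reduced equation has time-dependent dispersion. It also does not cover two space dimensions, where radiation decays more slowly.

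\end{document}
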